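\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\ree}{{\mathbb{R}^{n+1}}}
\newcommand{\reu}{{\mathbb{R}^{n+1}_+}}
\newcommand{\repm}{{\mathbb{R}^{n+1}_\pm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\widetilde{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tS}{\widetilde{S}}
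\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\Hp}{\dot L^2_{1/2}}
\newcommand{\Hm}{\dot L^2_{-1/2}}

\begin{document}

\title[Dirichlet--Regularity duality]{A short proof of the duality between the Dirichlet and Regularity problems for elliptic operators with complex $t$-independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be an elliptic operator with complex, bounded measurable, $t$-independent coefficients, satisfying the De Giorgi-Nash-Moser bounds together with its adjoint. Hofmann, Kenig, Mayboroda and Pipher proved that the $L^p$ Regularity problem for $L$ is solvable exactly when the $L^{p'}$ Dirichlet problem for $L^*$ is solvable with square function bounds, and that both problems are then well-posed and solved by layer potentials. We give a short proof of the full theorem.

Each of its six assertions is shown to be equivalent to one Rellich inequality, and that inequality is obtained by differentiating Green's formula three times in $t$. Apart from classical facts, we quote only the boundedness of the single layer potential, which the original proof also takes as known.
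\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, and let
$$L=-\dv A(x)\nabla$$
act in $\ree=\{(x,t):x\in\rn,\ t\in\RR\}$. The $(n+1)\times(n+1)$ matrix $A$ is complex, measurable and independent of $t$, and for some $\lambda>0$,
\begin{equation}\label{ell}
\operatorname{Re}\, A(x)\xi\cdot\bar\xi\geq\lambda|\xi|^2\quad(\xi\in\co^{n+1}),\qquad \|A\|_\infty\leq\lambda^{-1}.
\end{equation}
Solutions are understood in the weak $W^{1,2}_{loc}$ sense. We assume throughout that $L$ and $L^*$ satisfy the De Giorgi-Nash-Moser bounds: there are $C,\mu>0$ such that a solution $u$ in a ball $B_{2R}\subset\ree$ obeys
\begin{equation}\label{dg}
|u(Y)-u(Z)|\leq C\Big(\frac{|Y-Z|}{R}\Big)^{\mu}\Big(\frac1{|B_{2R}|}\iint_{B_{2R}}|u|^2\Big)^{1/2},\qquad Y,Z\in B_R.
\end{equation}
As is well known, this implies
\begin{equation}\label{moser}
\sup_{B_R}|u|\leq C_q\Big(\frac1{|B_{2R}|}\iint_{B_{2R}}|u|^q\Big)^{1/q},\qquad 0<q<\infty.
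\end{equation}
The {\it standard constants} are $n$, $\lambda$ and the constants in \eqref{dg}.

Write $\Delta(x,r)$ for balls in $\rn$, $\nabla_\|$ and $\dv_\|$ for the gradient and divergence in $x$, and $u_t:=u(\cdot,t)$. With $\Gamma(x)=\{(y,t):|y-x|<t\}$ and $W(y,t)=\Delta(y,t)\times(t/2,3t/2)$, set
$$N_*F(x)=\sup_{\Gamma(x)}|F|,\qquad \N F(x)=\sup_{(y,t)\in\Gamma(x)}\Big(\frac1{|W(y,t)|}\iint_{W(y,t)}|F|^2\Big)^{1/2},$$
$$\A F(x)=\Big(\iint_{\Gamma(x)}|F(y,t)|^2\,\frac{dy\,dt}{|t|^{n+1}}\Big)^{1/2}.$$
The same notation serves in the lower half-space, and we add a superscript $\pm$ when both half-spaces occur. The space $\dot L^p_1$ is the completion of $C_0^\infty(\rn)$ in the norm $\|\nabla_\|f\|_p$, realized as the functions with gradient in $L^p$, modulo constants. Its dual is $L^{p'}_{-1}=\{\dv_\|H:H\in L^{p'}\}$, where $1/p+1/p'=1$.

We use the definitions of \cite{HKMP2}. The {\it weak solution} with datum $f\in C_0^\infty(\rn)$ is the Lax-Milgram solution with trace $f$ in the space $\widetilde W^{1,2}(\repm)$ of functions $u$ such that $\nabla u$ and $u/(1+|X|)$ lie in $L^2$.

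The Dirichlet problem $(D_{p'})$ for $L^*$ is {\it solvable} if the weak solution $w$ with datum $g\in C_0^\infty$ always satisfies
\begin{equation}\label{D}
\|N_*w\|_{p'}\leq C\|g\|_{p'}.
\end{equation}
It is {\it well-posed} if for each $g\in L^{p'}$ there is exactly one solution with $N_*w\in L^{p'}$ and $w_t\to g$ in $L^{p'}$ as $t\to0$, this solution satisfies \eqref{D}, and it is the weak solution when $g\in C_0^\infty$.

The Regularity problem $(R_p)$ for $L$ is {\it solvable} if the weak solution $u$ with datum $f\in C_0^\infty$ always satisfies
\begin{equation}\label{R}
\|\N(\nabla u)\|_p\leq C\|\nabla_\|f\|_p.
\end{equation}
It is {\it well-posed} if for each $f\in\dot L^p_1$ there is exactly one solution with $\N(\nabla u)\in L^p$, $u\to f$ non-tangentially a.e., and $\nabla_\|u_t\to\nabla_\|f$ weakly in $L^p$, this solution satisfies \eqref{R}, and it is the weak solution when $f\in C_0^\infty$.

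Finally, let $E$ be the fundamental solution of $L$, constructed in \cite{HK}, where it is shown that $|E(X;Y)|\leq C|X-Y|^{1-n}$. The single layer potential is
$$S^L_th(x)=\int_\rn E(x,t;y,0)\,h(y)\,dy.$$
The operator $S_0^L$ is an isomorphism between the homogeneous Sobolev spaces $\Hm$ and $\Hp$ (see Section~\ref{sPrelim}). We call it {\it compatibly invertible} between two other spaces if it is invertible there, and the two inverses agree wherever both are defined.

Our aim is a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.11]{HKMP2}}]\label{main}
Let $L$ be as above. There is $\eps>0$, depending only on the standard constants, such that for $1<p<2+\eps$ the following assertions, each made in both half-spaces $\repm$, are equivalent.
\begin{enumerate}[(a)]
\item $(D_{p'})$ is solvable for $L^*$, and the weak solutions also satisfy
\begin{equation}\label{SF}
\|\A(t\nabla w)\|_{p'}\leq C\|g\|_{p'}.
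\end{equation}
\item $(R_p)$ is solvable for $L$.
\item $(R_p)$ is solvable for $L$, the map $h\mapsto\N(\nabla S^L_th)$ is bounded on $L^p$, the operator $S_0^L:L^p\to\dot L^p_1$ is compatibly invertible, and the solution is $u_t=S_t^L(S_0^L)^{-1}f$.
\item $(D_{p'})$ is solvable for $L^*$, the map $h\mapsto N_*(S_t^{L^*}h)$ is bounded from $L^{p'}_{-1}$ to $L^{p'}$, the operator $S_0^{L^*}:L^{p'}_{-1}\to L^{p'}$ is compatibly invertible, and the solution is $w_t=S_t^{L^*}(S_0^{L^*})^{-1}g$.
\item $(D_{p'})$ is well-posed for $L^*$, and the solutions satisfy \eqref{SF}.
\item $(R_p)$ is well-posed for $L$.
\end{enumerate}
\end{theorem}

We turn to the earlier work. Duality between the two problems goes back to Verchota \cite{V} for the Laplacian on Lipschitz domains; see \cite{KP} and \cite{KR} for real coefficients. The proof of Theorem~\ref{main} in \cite{HKMP2} starts from known bounds for the single layer potential (Proposition~\ref{pLP} below) and has three parts. First, a Rellich inequality is proved by extending an argument of \cite{AAAHK}. This uses conjugates, the heat semigroup of the tangential operator, its square functions, the $L^p$ Kato estimate and a Carleson measure bound. Second, the gradient of the double layer potential is estimated non-tangentially, through tent space bounds for $L^{-1}$. Third, invertibility is deduced from jump relations, and uniqueness is taken from \cite{BM} and \cite{HMM}.

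Several other approaches have appeared since. Auscher and Mourgoglou \cite{AM1} treated systems and endpoint spaces. In \cite{AM2} they obtained a more general duality theorem from the Hardy space theory of perturbed Dirac operators of Auscher and Stahlhut \cite{AS}. Barton, Hofmann and Mayboroda \cite{BHM2} developed the argument of \cite{HKMP2} into trace theorems for equations of any order. Most recently, Pasquariello, Pipher and Ulmer \cite{PPU} proved the duality for real coefficients, allowing a $BMO$ antisymmetric part. They avoid layer potentials, and use the Poisson-Dirichlet problem and area function bounds for the heat semigroup.

The present proof keeps Proposition~\ref{pLP} and needs none of the other tools just listed. Let $\Lambda^\pm f$ be the outer conormal derivatives of the weak solutions in $\repm$, and $\Lambda=\Lambda^++\Lambda^-$. We show that each of (a)--(f) is equivalent to
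\begin{equation}\label{star}
\|\Lambda f\|_p\leq C\|\nabla_\|f\|_p,\qquad f\in C_0^\infty(\rn).
\end{equation}
Since both weak solutions are restrictions of the single layer potential of $\Lambda f$, it is easy to get existence from \eqref{star}. The heart of the matter is that (a) implies \eqref{star}. Here the main observation is that a solution in the upper half-space can be tested against a single layer potential in the {\it lower} half-space. By $t$-independence, derivatives pass freely from one to the other, and Taylor's formula produces a product of two square functions (Lemma~\ref{lRep}). The square function of the potential is controlled by $\nabla_\|f$ through one integration by parts and a decay estimate (Section~\ref{sSF}).

No novelty is claimed for the statements, and several ideas are borrowed. The Rellich inequality under a square function hypothesis alone is contained in \cite{AS} and \cite{BHM2}. Lemma~\ref{lRep} is an elementary counterpart of the Calder\'on reproducing formula by which reverse square function estimates are proved in the first order theory \cite{AS}. The variational treatment of layer potentials, and the link between their invertibility and two-sided solvability, are found in \cite{V,BM,AM1,B}. Our uniqueness proof is the classical Green function argument, with the Green function built from single layer potentials; compare \cite{AE}.

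\section{Preliminaries}\label{sPrelim}

Implicit constants depend on the standard constants and on $p$, unless the context indicates otherwise. The bracket $\langle\cdot,\cdot\rangle$ extends the inner product of $L^2(\rn)$, and $e=(0,\dots,0,1)$. Vectors in $\co^n$ are identified with vectors in $\co^{n+1}$ whose last component is zero. The reflection $t\mapsto-t$ preserves our hypotheses, so we usually argue in one half-space.

Let $\Y$ be the space of $u\in L^{2(n+1)/(n-1)}(\ree)$ with $\nabla u\in L^2$, and let $\Y_\pm$ be its restrictions to $\repm$. By the Sobolev and Hardy inequalities, $\Y_\pm=\widetilde W^{1,2}(\repm)$. The trace maps $\Y_\pm$ onto $\Hp\subset L^{2n/(n-1)}(\rn)$, and its kernel is the closure of $C_0^\infty(\repm)$. For $u\in\Y$, the map $t\mapsto u_t\in\Hp$ is continuous and vanishes at $\pm\infty$. Put
$$\fa_\pm(u,v)=\iint_{\repm}A\nabla u\cdot\overline{\nabla v},\qquad \fa=\fa_++\fa_-.$$
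For $f,g\in\Hp$, the Lax-Milgram lemma gives unique solutions $u^\pm,w^\pm\in\Y_\pm$ of $Lu^\pm=0$ and $L^*w^\pm=0$ with traces $f$ and $g$. Their conormal derivatives $\Lambda^\pm f,\tL^\pm g\in\Hm$ are defined by
\begin{equation}\label{conormal}
\langle\Lambda^\pm f,v_0\rangle=\fa_\pm(u^\pm,v),\qquad \langle v_0,\tL^\pm g\rangle=\fa_\pm(v,w^\pm),\qquad v\in\Y_\pm.
\end{equation}
In particular $\langle\Lambda^\pm f,g\rangle=\langle f,\tL^\pm g\rangle$. We set $\tL=\tL^++\tL^-$.

For $h\in\Hm$, define $Sh,\tS h\in\Y$ by
\begin{equation}\label{defS}
\fa(Sh,v)=\langle h,v_0\rangle,\qquad \fa(v,\tS h)=\langle v_0,h\rangle,\qquad v\in\Y.
\end{equation}
For $h\in C_0^\infty$ their slices $S_th$ and $\tS_th$ are $S^L_th$ and $S_t^{L^*}h$. Gluing $u^+$ to $u^-$ produces an element of $\Y$ that satisfies \eqref{defS} with $h=\Lambda f$. Conversely, $Sh$ is a solution in each half-space. Hence
\begin{equation}\label{inv}
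u^\pm=S\Lambda f\ \text{ in }\repm,\qquad S_0\Lambda=I\ \text{ on }\Hp,\qquad \Lambda S_0=I\ \text{ on }\Hm,
\end{equation}
and the same holds for $\tS$ and $\tL$. Since $\fa$ is invariant under translation in $t$,
\begin{equation}\label{adj}
\langle S_th,g\rangle=\langle h,\tS_{-t}g\rangle,\qquad h,g\in\Hm,\ t\in\RR.
\end{equation}

\begin{lemma}\label{lSmooth}
Let $u\in\Y_\pm$ solve $Lu=0$, and let $k\geq0$. On $\{\pm t>0\}$, the maps $t\mapsto u_t\in\Hp$ and $t\mapsto(\nabla u)_t\in L^2$ are smooth, and $|t|^k\|\partial_t^ku_t\|_{\Hp}\to0$ as $t\to\pm\infty$. Moreover,
\begin{equation}\label{slice}
\partial_t(e\cdot A\nabla u)=-\dv_\|(A\nabla u)_\|,\qquad \Lambda^\pm\partial_t^ku_t=\mp\, e\cdot A(\nabla\partial_t^ku)_t,
\end{equation}
where $(\cdot)_\|$ denotes the first $n$ components. The same is true for $L^*$.
\end{lemma}

\begin{proof}
Consider $\reu$. Difference quotients of $u$ in $t$ are solutions. Caccioppoli's inequality with a cutoff in $t$, and induction, therefore give
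$$\|\nabla\partial_t^ku\|_{L^2(\{t>s\})}\leq C_ks^{-k}\|\nabla u\|_{L^2(\{t>s/2\})}.$$
Smoothness and decay follow from the trace theorem and the Sobolev embedding in $t$. The first identity in \eqref{slice} is the equation. The second follows from the first, applied to $\partial_t^ku$, on integrating by parts in \eqref{conormal}.
\end{proof}

For $t\neq0$ and $\co^{n+1}$-valued $H$, let
$$(S_t\nabla)H(x)=\int_\rn\nabla_YE(x,t;Y)\big|_{Y=(y,0)}\cdot H(y)\,dy.$$
This operator is the adjoint of $g\mapsto(\nabla\tS g)_{-t}$. The next proposition is the only non-classical result that we quote.

\begin{proposition}[\cite{R,HMiMo,HMM}]\label{pLP}
There is $\eps>0$, depending only on the standard constants, such that for $1<p<2+\eps$, in both half-spaces,
\begin{align}
\|\N(\nabla Sh)\|_p+\sup_{t\neq0}\|(\nabla Sh)_t\|_p&\lesssim\|h\|_p,\label{LP1}\\
\|N_*((S_t\nabla)H)\|_{p'}&\lesssim\|H\|_{p'},\label{LP2}\\
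\|\A(t\nabla(S_t\nabla)H)\|_{p'}&\lesssim\|H\|_{p'}.\label{LP3}
\end{align}
The same bounds hold for $\tS$.
\end{proposition}

These bounds rest on Ros\'en's $L^2$ theorem \cite{R} and involve no solvability hypothesis. Estimate \eqref{LP1} is in \cite[Theorem 1.1]{HMiMo}, estimate \eqref{LP2} is proved in the same paper, and \eqref{LP3} is \cite[Theorem 1.13, (1.17)]{HMM}. All three are also quoted from these sources in \cite[Section 5]{HKMP2}. We fix this $\eps$ from now on.

Let $1<p<2+\eps$. By \eqref{LP1} and continuity in $t$, the operators $S_t$ extend from $C_0^\infty$ to uniformly bounded operators $L^p\to\dot L^p_1$, for all $t\in\RR$. We define $\tS_t:L^{p'}_{-1}\to L^{p'}$ as the adjoint of $S_{-t}$. Truncation in frequency and then in space shows that
\begin{equation}\label{dense}
C_0^\infty(\rn)\ \text{ is dense in }\ L^p\cap\Hm\ \text{ and in }\ \dot L^p_1\cap\Hp.
\end{equation}
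Consequently the various duality pairings are consistent, and these operators agree with \eqref{defS} on common domains. For $\co^n$-valued $H\in L^{p'}$ we have $\tS_t\dv_\|H=-(\tS_t\nabla)H$. So for $h\in L^{p'}_{-1}$ the function $\tS h$ is a solution in $\repm$, with
\begin{equation}\label{LP4}
\|N_*(\tS h)\|_{p'}+\|\A(t\nabla\tS h)\|_{p'}\lesssim\|h\|_{L^{p'}_{-1}}.
\end{equation}

We need two continuity properties:
\begin{gather}
\|(S_t-S_s)h\|_p\lesssim|t-s|\,\|h\|_p,\qquad h\in L^p,\label{lip}\\
t\mapsto\tS_th\in L^{p'}\ \text{ is continuous on $\RR$ and vanishes at $\pm\infty$},\qquad h\in L^{p'}_{-1}.\label{C0}
\end{gather}
The first comes from integrating \eqref{LP1} in $t$; here $S_t-S_s$ is extended by continuity as an operator on $L^p$. For the second, density allows us to take $h=\dv_\|H$ with $H\in C_0^\infty$. Then $\tS h\in\Y$, so \eqref{C0} holds with $L^{2n/(n-1)}$ in place of $L^{p'}$. Dominated convergence, with the majorant provided by \eqref{LP4}, gives the claim.

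The last preliminary fact is due to Kenig and Pipher \cite{KP}. We include the argument.

\begin{lemma}\label{lKP}
Let $Lu=0$ in $\reu$ and $\N(\nabla u)\in L^p$. Then $u$ has a non-tangential limit $f$ a.e., and $|u(x,t)-f(x)|\lesssim t\,\N(\nabla u)(x)$. If also $u\in\Y_+$, then $\|\Lambda^+u_0\|_p\lesssim\|\N(\nabla u)\|_p$.
\end{lemma}

\begin{proof}
For $(y,s)\in\Gamma(x)$, the oscillation of $u$ on the ball of radius $s/4$ about $(y,s)$ is at most $Cs\N(\nabla u)(x)$, by \eqref{moser} and Poincar\'e's inequality. A bounded number of these balls joins any two points of $\Gamma(x)$ with heights in $[s,2s]$. Summing over dyadic $s$ proves the first claim.

For the second, take $v=\varphi(x)\eta(t/\delta)$ in \eqref{conormal}, where $\varphi\in C_0^\infty(\rn)$, and $\eta\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. As $\delta\to0$,
$$|\langle\Lambda^+u_0,\varphi\rangle|\lesssim o(1)+\frac1\delta\int_\delta^{2\delta}\!\!\int_\rn|\nabla u||\varphi|\lesssim o(1)+\int_\rn\N(\nabla u)(x)\sup_{\Delta(x,\delta)}|\varphi|\,dx.$$
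The right side tends to $\int\N(\nabla u)|\varphi|$, and H\"older's inequality concludes the proof.
\end{proof}

\section{Boundary estimate: the Rellich inequality from Green's formula}

\begin{theorem}\label{tRel}
Let $1<p<\infty$. Suppose that for every $g\in C_0^\infty(\rn)$ the weak solution of $L^*w=0$ in $\reu$ with datum $g$ satisfies $\|\A(t\partial_tw)\|_{p'}\leq C_0\|g\|_{p'}$. Then
$$\|\Lambda^+f\|_p\lesssim C_0\|\nabla_\|f\|_p,\qquad f\in C_0^\infty(\rn).$$
The corresponding statement holds for the lower half-space and $\Lambda^-$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lRep}
Let $1<p<\infty$ and $h\in\Hm$, and let $w\in\Y_+$ solve $L^*w=0$. Then
\begin{equation}\label{rep}
|\langle h,w_0\rangle|\lesssim\|\A^-(t\partial_t^2Sh)\|_p\,\|\A^+(t\partial_tw)\|_{p'}.
\end{equation}
\end{lemma}

\begin{proof}
Put $U=Sh$ and $m(s)=\langle h,w_s\rangle$, and let primes denote derivatives in the transversal variable. Given $\sigma,\tau>0$, the function $v(x,t)=w(x,\tau+|t+\sigma|)$ belongs to $\Y$, and $v_0=w_{\sigma+\tau}$. Thus $m(\sigma+\tau)=\fa(U,v)$ by \eqref{defS}. Split this integral at the level $t=-\sigma$, where the trace of $v$ is $w_\tau$. Below that level $LU=0$, and above it $L^*v=0$. So \eqref{conormal} gives Green's formula
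\begin{equation}\label{green}
m(\sigma+\tau)=\langle\Lambda^-U_{-\sigma},w_\tau\rangle+\langle U_{-\sigma},\tL^+w_\tau\rangle.
\end{equation}
By Lemma~\ref{lSmooth} we may differentiate twice in $\sigma$ and once in $\tau$. Setting $\sigma=\tau=t$ and using \eqref{slice}, we find
\begin{equation}\label{third}
m'''(2t)=\big\langle e\cdot A(\nabla U'')_{-t},\,w'_t\big\rangle-\big\langle U''_{-t},\,e\cdot A^*(\nabla w')_t\big\rangle,
\end{equation}
where all four functions belong to $L^2(\rn)$.

Also by Lemma~\ref{lSmooth}, $s^km^{(k)}(s)\to0$ as $s\to\infty$. Hence $m(\delta)=-\frac12\int_\delta^\infty(s-\delta)^2m'''(s)\,ds$ for $\delta>0$. Since $m$ is continuous at $0$,
\begin{multline*}
|m(0)|\leq4\int_0^\infty t^2|m'''(2t)|\,dt\\
\lesssim\iint_{\reu}\Big(|t^2\nabla U''(x,-t)|\,|tw'(x,t)|+|tU''(x,-t)|\,|t^2\nabla w'(x,t)|\Big)\frac{dx\,dt}t.
\end{multline*}
By the theorem of Fubini and the inequalities of Cauchy-Schwarz and H\"older, this is at most a constant times
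$$\|\A^-(t^2\nabla U'')\|_p\,\|\A^+(tw')\|_{p'}+\|\A^-(tU'')\|_p\,\|\A^+(t^2\nabla w')\|_{p'}.$$
Finally, for a solution $z$ of $L$ or $L^*$ and $1<q<\infty$, Caccioppoli's inequality on Whitney regions and a change of aperture \cite{CMS} give $\|\A(t^2\nabla z)\|_q\lesssim\|\A(tz)\|_q$. Apply this to $z=U''$ and $z=w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tRel}]
In the next section we prove, with no solvability assumption, that
\begin{equation}\label{key}
\|\A^-(t\partial_t^2S\Lambda^+f)\|_p\lesssim\|\nabla_\|f\|_p,\qquad f\in C_0^\infty(\rn),\quad 1<p<\infty.
\end{equation}
Granting this, Lemma~\ref{lRep} with $h=\Lambda^+f$ yields $|\langle\Lambda^+f,g\rangle|\lesssim C_0\|\nabla_\|f\|_p\|g\|_{p'}$ for all $g\in C_0^\infty$, which is the assertion.
\end{proof}

\section{Proof of the square function estimate (\ref{key})}\label{sSF}

For $\co^n$-valued $H\in L^2(\rn)$, define in the lower half-space
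$$\Theta H=t\,\partial_t(S_t\nabla)(AH).$$
By \eqref{LP3} and the boundedness of $A$,
\begin{equation}\label{Theta}
\|\A^-(\Theta H)\|_q\lesssim\|H\|_q,\qquad 2\leq q<\infty.
\end{equation}
We first identify the function in \eqref{key}.

\begin{lemma}\label{lId}
If $f\in C_0^\infty(\rn)$, then $t\partial_t^2S\Lambda^+f=\Theta\nabla_\|f$ for $t<0$.
\end{lemma}

\begin{proof}
Let $g\in C_0^\infty(\rn)$, $w=\tS g$ and $s>0$. By \eqref{adj} and \eqref{slice},
$$\langle S_{-s}\Lambda^+f,g\rangle=\langle f,\tL^+w_s\rangle=-\langle f,e\cdot A^*(\nabla w)_s\rangle.$$
By the first identity in \eqref{slice}, the derivative of this expression in $s$ is
$$\big\langle f,\dv_\|(A^*(\nabla w)_s)_\|\big\rangle=-\langle A\nabla_\|f,(\nabla w)_s\rangle=-\langle(S_{-s}\nabla)(A\nabla_\|f),g\rangle.$$
Thus $\partial_tS_t\Lambda^+f=(S_t\nabla)(A\nabla_\|f)$ for $t<0$. Differentiate once more.
\end{proof}

Together with \eqref{Theta}, this proves \eqref{key} for $p\geq2$. For $p<2$ we interpolate with the following endpoint bound.

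\begin{lemma}\label{lAtom}
If $f\in W^{1,2}(\rn)$ is supported in a ball of radius $r$, then
$$\|\A^-(\Theta\nabla_\|f)\|_1\lesssim r^{n/2}\|\nabla_\|f\|_2.$$
\end{lemma}

\begin{proof}
Translations and dilations do not change the standard constants. Using them, \eqref{Theta} and density, we may assume that $f\in C_0^\infty(\Delta(0,1))$ and $\|\nabla_\|f\|_2=1$. The integral over $\Delta(0,64)$ is bounded, by \eqref{Theta} with $q=2$. It remains to prove decay.

Let $F(x,t)=f(x)\eta(t)$, where $\eta\in C_0^\infty(-1,1)$ and $\eta(0)=1$. Then $\supp F\subset B_2:=B(0,2)$, and $\|\nabla F\|_2\lesssim1$ by Poincar\'e's inequality. With $u^+$ the weak solution with datum $f$, set
$$V=S\Lambda^+f+\mathbf 1_{\reu}(F-u^+)\in\Y.$$
By \eqref{conormal} and \eqref{defS}, $\fa(V,v)=\fa_+(F,v)$ for all $v\in\Y$. In other words, $LV=-\dv(\mathbf 1_{\reu}A\nabla F)$ in $\ree$. So $V$ is a solution outside $\overline{B_2}$, and
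$$V(X)=\iint_{B_2\cap\reu}\nabla_YE(X;Y)\cdot A\nabla F(Y)\,dY,\qquad|X|\geq16.$$
The function $\overline{E(X;\cdot)}$ is a solution for $L^*$ in $B(0,|X|/2)$, where it is bounded by $C|X|^{1-n}$. Caccioppoli's inequality and \eqref{dg} therefore give
$$|V(X)|\lesssim\|\nabla E(X;\cdot)\|_{L^2(B_2)}\lesssim\sup_{|Y|<4}|E(X;Y)-E(X;0)|\lesssim|X|^{1-n-\mu}.$$
If $|X|\geq32$, then $V$, $\partial_tV$ and $\partial_t^2V$ are solutions in $B(X,|X|/2)$. Two applications of Caccioppoli's inequality, followed by \eqref{moser}, yield $|\partial_t^2V(X)|\lesssim|X|^{-n-1-\mu}$.

In the lower half-space $V=S\Lambda^+f$, so $\Theta\nabla_\|f=t\partial_t^2V$ there by Lemma~\ref{lId}. If $|x|\geq64$ and $|y-x|<|t|$, then $|(y,t)|\geq32$ and $|(y,t)|\gtrsim|x|+|t|$. Hence
$$\A^-(\Theta\nabla_\|f)(x)\lesssim\Big(\int_0^\infty\frac{t\,dt}{(|x|+t)^{2(n+1+\mu)}}\Big)^{1/2}\lesssim|x|^{-n-\mu},$$
which is integrable on $\{|x|\geq64\}$.
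\end{proof}

\begin{proof}[Proof of \eqref{key} for $1<p<2$]
Let $P$ be the orthogonal projection of $L^2(\rn;\co^n)$ onto gradients. Let $\varphi$ be a $\co^n$-valued atom: it is supported in a ball of radius $r$, has mean zero, and $\|\varphi\|_2\leq r^{-n/2}$. We claim that
\begin{equation}\label{atoms}
\|\A^-(\Theta P\varphi)\|_1\lesssim1.
\end{equation}
We may take the ball to be $\Delta(0,1)$. Then $P\varphi=\nabla_\|\psi$, where
$$\psi(x)=c_n\int_\rn\frac{x-y}{|x-y|^n}\cdot\varphi(y)\,dy.$$
We have $\|\psi\|_{W^{1,2}(\Delta(0,4))}\lesssim1$. Since $\varphi$ has mean zero, $|\psi(x)|+|x||\nabla_\|\psi(x)|\lesssim|x|^{-n}$ for $|x|\geq2$. Take a smooth dyadic partition of unity $\{\eta_k\}_{k\geq0}$, with $\eta_0$ supported in $\{|x|\leq4\}$, $\eta_k$ supported in $\{2^k\leq|x|\leq2^{k+2}\}$ for $k\geq1$, and $|\nabla_\|\eta_k|\lesssim2^{-k}$. Then
$$\|\nabla_\|(\eta_k\psi)\|_2\lesssim2^{-k}\,2^{-kn/2},\qquad P\varphi=\sum_{k\geq0}\nabla_\|(\eta_k\psi)\ \text{ in }L^2.$$
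By Lemma~\ref{lAtom}, the $k$th term contributes at most $C2^{-k}$ to \eqref{atoms}, and the claim follows.

Now $\A^-(\Theta P\varphi)(x)$ is the norm of $T\varphi(x):=(\Theta P\varphi)(x+\cdot,\cdot)$ in the Hilbert space $L^2(\Gamma^-(0),|t|^{-n-1}dy\,dt)$. The linear operator $T$ is bounded on $L^2$ by \eqref{Theta}. By \eqref{atoms}, its adjoint maps $L^2\cap L^\infty$ into $BMO$, with a bound in terms of the $L^\infty$ norm. The Fefferman-Stein interpolation theorem \cite{FS} shows that $T^*$ is bounded on $L^{p'}$, so $T$ is bounded on $L^p$. Since $P\nabla_\|f=\nabla_\|f$, Lemma~\ref{lId} gives \eqref{key}.
\end{proof}

The proof of Theorem~\ref{tRel} is now complete.

\section{Invertibility of the single layer potential. Existence of solutions}

In this section and the next, $1<p<2+\eps$.

\begin{proposition}\label{pInv}
Inequality \eqref{star} is equivalent to the compatible invertibility of $S_0:L^p\to\dot L^p_1$, and also to that of $\tS_0:L^{p'}_{-1}\to L^{p'}$. The inverses are extensions of $\Lambda$ and $\tL$.
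\end{proposition}

\begin{proof}
By \eqref{inv}, a compatible inverse of $S_0$ equals $\Lambda$ on $C_0^\infty$, and its boundedness is \eqref{star}. Likewise a compatible inverse of $\tS_0$ equals $\tL$ on $C_0^\infty$, and then
$$|\langle\Lambda f,g\rangle|=|\langle f,\tL g\rangle|\leq C\|\nabla_\|f\|_p\|g\|_{p'},\qquad f,g\in C_0^\infty,$$
which is again \eqref{star}.

Conversely, assume \eqref{star}. Then $\Lambda$ extends from $C_0^\infty$ to a bounded operator $\dot L^p_1\to L^p$. By \eqref{dense}, the extension agrees with the original $\Lambda$ on $\dot L^p_1\cap\Hp$. The identities $S_0\Lambda f=f$ and $\Lambda S_0h=h$ hold for $f,h\in C_0^\infty$ by \eqref{inv}, and hence for all $f\in\dot L^p_1$ and $h\in L^p$. Thus $S_0$ is compatibly invertible. Taking adjoints, $\tS_0$ is invertible. Its inverse is the adjoint of $\Lambda$, which agrees with $\tL$ on $L^{p'}\cap\Hp$ by \eqref{dense}.
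\end{proof}

\begin{corollary}\label{cEx}
If \eqref{star} holds, then so do assertions (a)--(d) of Theorem~\ref{main}, and (e) and (f) hold apart from uniqueness.
\end{corollary}

\begin{proof}
Given $g\in L^{p'}$, let $w=\tS\tL g$. By Proposition~\ref{pInv} and \eqref{LP4}, $w$ is a solution in $\repm$ satisfying \eqref{D} and \eqref{SF}. By \eqref{C0}, $w_t\to\tS_0\tL g=g$ in $L^{p'}$. When $g\in C_0^\infty$, it is the weak solution by \eqref{inv}. This gives (a), (d) and existence in (e).

Given a function $f$ with $\nabla_\|f\in L^p$, let
$$u_t=f+(S_t-S_0)\Lambda f.$$
This is $S_t\Lambda f$, with the additive constant fixed by $f$. When $f\in C_0^\infty$, it is the weak solution by \eqref{inv}. In general, by \eqref{lip}, it is a limit in $L^p_{loc}$ of weak solutions plus constants, and so is a solution in $\repm$. Estimates \eqref{LP1} and \eqref{lip} give \eqref{R} and
$$\|\nabla_\|u_t\|_p+|t|^{-1}\|u_t-f\|_p\leq C\|\nabla_\|f\|_p.$$
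It follows that $\nabla_\|u_t\to\nabla_\|f$ weakly in $L^p$, and that the non-tangential limit given by Lemma~\ref{lKP} is $f$. This gives (b), (c) and existence in (f).
\end{proof}

\section{Uniqueness. Conclusion of the proof}

One form of Green's identity serves for both problems.

\begin{lemma}\label{lGreen}
Let $u,w\in W^{1,2}_{loc}(\reu)$ satisfy $Lu=0$ and $L^*w=0$ outside a compact set $K\subset\reu$. Suppose that $\|u_t\|_p\leq Ct$, and that $\|w_t\|_{p'}$ is bounded and tends to $0$ as $t\to0$ and as $t\to\infty$. Then
$$\fa_+(u,\chi w)=\fa_+(\chi u,w)$$
for every real $\chi\in C_0^\infty(\reu)$ that equals $1$ near $K$.
\end{lemma}

\begin{proof}
By the equations, neither side depends on $\chi$. Their difference is
\begin{equation}\label{diff}
\iint_{\reu}\big(\overline w\,A\nabla u\cdot\nabla\chi-u\,A\nabla\chi\cdot\overline{\nabla w}\big),
\end{equation}
which is at most $C\iint|\nabla\chi|J$ in absolute value, where $J=|\nabla u||w|+|u||\nabla w|$.

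Cover the slab $\{s<t<2s\}$ by balls $B$ of radius $s/8$, centered in the slab, such that the balls $4B$ have bounded overlap. If $4B$ misses $K$, then Caccioppoli's inequality and \eqref{moser} give
$$\iint_BJ\lesssim s^{-1}|B|\,\sup_{2B}|u|\,\sup_{2B}|w|\lesssim s^{-1}\|u\|_{L^p(4B)}\|w\|_{L^{p'}(4B)}.$$
Only finitely many of the balls $4B$ meet $K$, and none does if $s$ is small or large. Summing with H\"older's inequality, we see that $J$ is integrable over every such slab, and that for small or large $s$,
$$\frac1s\int_s^{2s}\!\!\int_\rn J\,dx\,dt\leq C\sup_{s/2<t<3s}\|w_t\|_{p'}.$$
Now take $\chi=\zeta(x/\rho)\theta(t)$. Here $\zeta\in C_0^\infty(\rn)$ equals $1$ near $0$, while $\theta$ is supported in $[\delta,2R]$, equals $1$ on $[2\delta,R]$, and satisfies $|\theta'(t)|\lesssim1/t$. Letting first $\rho\to\infty$, and then $\delta\to0$ and $R\to\infty$, shows that \eqref{diff} vanishes.
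\end{proof}

\begin{proposition}\label{pUniq}
If \eqref{star} holds, then the solutions in (e) and (f) are unique.
\end{proposition}

\begin{proof}
We work in $\reu$, and fix $\tau>0$.

Let $w$ solve the Dirichlet problem for $L^*$ with datum $0$. Then $\|w_t\|_{p'}\to0$ as $t\to0$. The same is true as $t\to\infty$, by dominated convergence, because $|w(x,t)|\leq\min(N_*w(x),Ct^{-n/p'})$. For $\varphi\in C_0^\infty(\rn)$, put
$$G_t=S_{t-\tau}\varphi-S_t\Lambda S_{-\tau}\varphi,\qquad t\geq0.$$
By Proposition~\ref{pInv}, $\Lambda S_{-\tau}\varphi\in L^p\cap\Hm$. Thus $G\in\Y_+$ and $G_0=0$, and $\|G_t\|_p\leq Ct$ by \eqref{lip}. By \eqref{defS}, $\fa_+(G,v)=\langle\varphi,v_\tau\rangle$ for all $v\in W^{1,2}$ with compact support in $\reu$. Lemma~\ref{lGreen}, with $K=\supp\varphi\times\{\tau\}$, gives
$$\langle\varphi,w_\tau\rangle=\fa_+(G,\chi w)=\fa_+(\chi G,w)=0.$$
Hence $w=0$.

Next let $u$ solve the Regularity problem for $L$ with datum $0$. By Lemma~\ref{lKP}, $\|u_t\|_p\leq Ct$. For $h=\dv_\|H$ with $H\in C_0^\infty(\rn;\co^n)$, put
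$$\widetilde G_t=\tS_{t-\tau}h-\tS_t\tL\tS_{-\tau}h,\qquad t\geq0.$$
By Proposition~\ref{pInv}, $\tL\tS_{-\tau}h\in L^{p'}_{-1}\cap\Hm$. Thus $\widetilde G\in\Y_+$ and $\widetilde G_0=0$. By \eqref{C0}, $\widetilde G$ satisfies the hypothesis made on $w$ in Lemma~\ref{lGreen}. As before,
$$\langle u_\tau,\dv_\|H\rangle=\fa_+(\chi u,\widetilde G)=\fa_+(u,\chi\widetilde G)=0.$$
So $u_\tau$ is constant. Since it lies in $L^p$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{cEx} and Proposition~\ref{pUniq}, \eqref{star} implies all of (a)--(f). Conversely, (a) implies \eqref{star} by Theorem~\ref{tRel}, applied in each half-space. Assertion (b) implies \eqref{star} by Lemma~\ref{lKP}, again in each half-space, and (c) and (d) imply \eqref{star} by Proposition~\ref{pInv}. Finally, (e) contains (a), and (f) contains (b).
\end{proof}

\section{Further remarks}

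\begin{remark}
In passing from (a) to \eqref{star} we used only the bound $\|\A(t\partial_tw)\|_{p'}\leq C\|g\|_{p'}$. This bound alone, in both half-spaces, is therefore equivalent to (a)--(f).
\end{remark}

\begin{remark}
Some input as deep as the solution of the Kato problem \cite{AHLMcT} cannot be avoided. If $A=\operatorname{diag}(A_\|,1)$ and $L_\|=-\dv_\|A_\|\nabla_\|$, then $\Lambda^+=\sqrt{L_\|}$, and for $p=2$ the hypothesis of Theorem~\ref{tRel} is the standard quadratic estimate for maximal accretive operators. The conclusion is then the Kato estimate. In the present proof such input enters only through Proposition~\ref{pLP}.
\end{remark}

\begin{remark}
By Green's formula, $S\Lambda^+f$ agrees in the lower half-space with the double layer potential of $f$, up to sign. Thus \eqref{key} is a square function bound for that potential; compare \cite{AS,BHM1}. Its non-tangential estimate is not needed, because Theorem~\ref{main} concerns both half-spaces at once. That estimate is used in \cite[Section 7]{HKMP2} to obtain a version of the implication (a)$\,\Rightarrow\,$(b) in a single half-space. This version is not part of Theorem~\ref{main}, and we do not reprove it.
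\end{remark}

\begin{thebibliography}{AHLMcT}

\bibitem[AAAHK]{AAAHK} M. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann, S. Kim, {\it Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients}, Adv. Math. 226 (2011).

\bibitem[AE]{AE} P. Auscher, M. Egert, {\it On uniqueness results for Dirichlet problems of elliptic systems without DeGiorgi-Nash-Moser regularity}, arXiv:1703.09429.

\bibitem[AHLMcT]{AHLMcT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, P. Tchamitchian, {\it The solution of the Kato square root problem for second order elliptic operators on $\rn$}, Ann. of Math. 156 (2002).

\bibitem[AM1]{AM1} P. Auscher, M. Mourgoglou, {\it Boundary layers, Rellich estimates and extrapolation of solvability for elliptic systems}, arXiv:1306.4115.

\bibitem[AM2]{AM2} P. Auscher, M. Mourgoglou, {\it Representation and uniqueness for boundary value elliptic problems via first order systems}, arXiv:1404.2687.

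\bibitem[AS]{AS} P. Auscher, S. Stahlhut, {\it A priori estimates for boundary value elliptic problems via first order systems}, arXiv:1403.5367.

\bibitem[B]{B} A. Barton, {\it Layer potentials for general linear elliptic systems}, arXiv:1703.06998.

\bibitem[BHM1]{BHM1} A. Barton, S. Hofmann, S. Mayboroda, {\it Square function estimates on layer potentials for higher-order elliptic equations}, arXiv:1508.04988.

\bibitem[BHM2]{BHM2} A. Barton, S. Hofmann, S. Mayboroda, {\it Dirichlet and Neumann boundary values of solutions to higher order elliptic equations}, arXiv:1703.06963.

\bibitem[BM]{BM} A. Barton, S. Mayboroda, {\it Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces}, Mem. Amer. Math. Soc. 243 (2016); arXiv:1309.5404.

\bibitem[CMS]{CMS} R. Coifman, Y. Meyer, E. M. Stein, {\it Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985).

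\bibitem[FS]{FS} C. Fefferman, E. M. Stein, {\it $H^p$ spaces of several variables}, Acta Math. 129 (1972).

\bibitem[HKMP]{HKMP2} S. Hofmann, C. Kenig, S. Mayboroda, J. Pipher, {\it The Regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients}, Math. Ann. 361 (2015); arXiv:1301.5209.

\bibitem[HK]{HK} S. Hofmann, S. Kim, {\it The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. 124 (2007).

\bibitem[HMM]{HMM} S. Hofmann, S. Mayboroda, M. Mourgoglou, {\it Layer potentials and boundary value problems for elliptic equations with complex $L^\infty$ coefficients satisfying the small Carleson measure norm condition}, Adv. Math. 270 (2015); arXiv:1311.0086.

\bibitem[HMiMo]{HMiMo} S. Hofmann, M. Mitrea, A. J. Morris, {\it The method of layer potentials in $L^p$ and endpoint spaces for elliptic operators with $L^\infty$ coefficients}, Proc. Lond. Math. Soc. 111 (2015); arXiv:1311.4783.

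\bibitem[KP]{KP} C. Kenig, J. Pipher, {\it The Neumann problem for elliptic equations with non-smooth coefficients}, Invent. Math. 113 (1993).

\bibitem[KR]{KR} C. Kenig, D. Rule, {\it The regularity and Neumann problem for non-symmetric elliptic operators}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[PPU]{PPU} M. Pasquariello, J. Pipher, M. Ulmer, {\it The $L^p$ regularity problem for elliptic operators with transversally independent coefficients and BMO antisymmetric part}, arXiv:2611.41677.

\bibitem[R]{R} A. Ros\'en, {\it Layer potentials beyond singular integral operators}, Publ. Mat. 57 (2013); arXiv:1210.7582.

\bibitem[V]{V} G. Verchota, {\it Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984).

\end{thebibliography}

\end{document}
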